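# Closeness to k-wise uniformity for odd k

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Donnell and Zhao proved that every $(\varepsilon,k)$-wise uniform distribution on $\{-1,1\}^n$ is $O(n^{k/2}\varepsilon)$-close to a $k$-wise uniform distribution. This is tight for even $k$. For odd $k$ they conjectured the bound $O(n^{(k-1)/2}\varepsilon)$. We improve their theorem by a power of $n$ for every odd $k\ge3$, and we disprove their conjecture for every odd $k\ge 3$. For odd $k$ the optimal bound is $n^{k/2-2^{-\Theta(k)}}\varepsilon$. For $k=3$ it is $n\varepsilon$ up to logarithmic factors, which cannot be removed entirely.

## 1. Introduction

Let $\mu$ be a distribution on $\{-1,1\}^n$, and write $x^S=\prod_{a\in S}x_a$. Put
$$\operatorname{bias}_k(\mu)=\max_{1\le |S|\le k}|\mathbb E_\mu x^S|.$$
The distribution is *$(\varepsilon,k)$-wise uniform* if $\operatorname{bias}_k(\mu)\le\varepsilon$, and *$k$-wise uniform* if $\operatorname{bias}_k(\mu)=0$. Let $d_k(\mu)$ be its total variation distance from the nearest $k$-wise uniform distribution. The Closeness Problem asks for the best factor in a bound $d_k(\mu)\le R\cdot\operatorname{bias}_k(\mu)$, namely
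$$R_k(n)=\sup_{\mu:\ \operatorname{bias}_k(\mu)>0}\frac{d_k(\mu)}{\operatorname{bias}_k(\mu)}.$$
Throughout, $k$ is fixed and $n$ is large. The letters $c,C$, when used as constants, are positive, depend only on $k$, and may change from line to line.

### Previous results

Alon, Goldreich and Mansour [AGM] posed the problem and proved $R_k(n)=O(n^k)$. Alon et al. [AAKMRX] improved this to $O((n\log n)^{k/2})$. O'Donnell and Zhao [OZ] proved $R_1(n)\le1$ and
$$c\,n^{\lfloor k/2\rfloor}\le R_k(n)\le C\,n^{k/2}.\tag{1}$$
They conjectured that $R_k(n)=O(n^{\lfloor k/2\rfloor})$ for all $k$. Derksen, Ivanov, Lee and Viola [DILV] later sharpened the dependence on $k$ in the lower bound for even $k$.

Thus the order of $R_k(n)$ is known for even $k$ and for $k=1$. For odd $k\ge3$, to our knowledge, neither side of (1) had been improved as a function of $n$.

### New results

We improve both sides of (1) in every remaining case.

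**Theorem 1.** For every odd $k\ge3$,
$$R_k(n)\le C\,n^{k/2-68^{-k}}.$$

**Theorem 2.** For every odd $k\ge5$,
$$R_k(n)\ge c\,n^{k/2-\eta_k},\qquad \eta_k=\min\Big\{\tfrac16,\ \tfrac12\cdot25^{-\lfloor (k-1)/8\rfloor}\Big\}.$$

**Theorem 3.**
$$c\,n\sqrt{\frac{\log n}{\log\log n}}\le R_3(n)\le C\,n(\log n)^{3/2}.$$

So the conjecture of [OZ] fails for every odd $k\ge3$. For example, $R_5(n)\ge c\,n^{7/3}$, whereas $O(n^2)$ was conjectured. Theorems 1 and 2 together show that oddness saves $2^{-\Theta(k)}$ in the exponent, rather than $1/2$. We do not determine the exact exponent for odd $k\ge5$.

The upper bounds apply for all $\varepsilon$. The lower bounds are witnessed for every $0<\varepsilon\le c\,n^{-k/2}$.

**Corollary.** For odd $k\ge3$, one can distinguish $k$-wise uniform distributions from those $\delta$-far from $k$-wise uniform using $O(n^{k-2\cdot68^{-k}}\log n/\delta^2)$ samples. For $k=3$, $O(n^2\log^4n/\delta^2)$ samples suffice.

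The corresponding bound in [OZ] is $O(n^k/\delta^2)$.

*Proof.* We use the tester of [AAKMRX]. Let $R$ be our upper bound on $R_k(n)$. With $O(R^2\log n/\delta^2)$ samples, all biases of order at most $k$ are estimated to within $\delta/(3R)$ with high probability. A $\delta$-far distribution has a bias exceeding $\delta/R$. ∎

### Methods and credit

As in [OZ], duality reduces the problem to one about nonnegative polynomials of degree $k$. In one variable, an odd-degree polynomial cannot stay nonnegative: dilation by $\lambda$ multiplies its top term by $\lambda^k$ and the other terms by at most $\lambda^{k-1}$. We imitate this dilation inside the cube, in directions given by products of "regular" tensors. We then decompose an arbitrary tensor into such products.

Removing large singular values to make a tensor regular is an idea from the eigenregular decomposition of De and Servedio [DS]. The partition norms we use are those of Latała [L]. The new feature of our decomposition (Lemma 8) is that the cost of a cut depends only on its smaller side. This is what makes the saving in Theorem 1 singly exponential in $k$.

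We also use Krivine's sine trick [K], and a separation argument in the style of Austrin and Håstad [AH].

## 2. Duality and decoupling

We identify a function on the cube with its multilinear polynomial $f=\sum_S\hat f(S)x^S$. If $f\ge0$ on the cube, then $f\ge0$ on $[-1,1]^n$. For $f$ of degree at most $d$, hypercontractivity [O, Theorems 9.21 and 9.22] gives
$$\|f\|_q\le(q-1)^{d/2}\|f\|_2\quad(q\ge2),\qquad \|f\|_2\le e^d\|f\|_1.\tag{2}$$

A *$k$-density* is a nonnegative function $p$ on the cube with degree at most $k$ and $\mathbb Ep=1$. By (2), $\sum_S\hat p(S)^2\le e^{2k}$. Define
$$\beta_k(n)=\max_{p\text{ a }k\text{-density}}\ \sum_{S\neq\emptyset}|\hat p(S)|.$$
This quantity is nondecreasing in $n$.

**Proposition 4.** We have $R_k(n)\le\beta_k(n)$. Conversely, for every $0<\varepsilon\le e^{-k}n^{-k/2}/4$ there is a distribution $\mu$ with
$$\operatorname{bias}_k(\mu)=\varepsilon,\qquad d_k(\mu)\ge\frac{\beta_k(n)\,\varepsilon}{16e^{2k}}.$$

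*Proof.* Write $\beta=\beta_k(n)$. By the separation theorem, $(b_S)_{1\le|S|\le k}$ is the moment vector of a distribution supported on a nonempty set $\Omega$ if and only if
$$\sum_S\hat f(S)b_S\le\max_\Omega f\quad\text{for all mean-zero $f$ of degree at most $k$.}\tag{3}$$

*Upper bound.* If such an $f$ is nonzero, then $1-f/\max f$ is a $k$-density. Hence $\sum_S|\hat f(S)|\le\beta\max f$, and every $b$ with $\|b\|_\infty\le1/\beta$ is a moment vector.

Given $\mu$ of bias $\varepsilon$, put $w=\beta\varepsilon$ and choose $\psi$ with moments $-\mathbb E_\mu x^S/w$. Then $(\mu+w\psi)/(1+w)$ is $k$-wise uniform and is within distance $w$ of $\mu$.

*Lower bound.* Let $p$ attain $\beta$. Put $M=16e^{2k}$ and $\Omega=\{p\le M\}$, so that $\Pr[\Omega^c]\le1/M$. For $f$ as in (3), Cauchy–Schwarz and (2) give
$$\mathbb E[f_+1_\Omega]\ge\tfrac12\|f\|_1-\|f\|_2/\sqrt M\ge\tfrac14e^{-k}\|f\|_2.$$
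So (3) holds whenever $\|b\|_2\le e^{-k}/4$.

There are at most $n^k$ sets $S$. We can therefore choose $\mu$ supported on $\Omega$ with moments $\pm\varepsilon$, the signs agreeing with those of $\hat p(S)$. The function $g=\min(p,M)$ takes values in $[0,M]$, and $\mathbb E_\mu g=\mathbb E_\mu p=1+\beta\varepsilon$. Every $k$-wise uniform $\psi$ has $\mathbb E_\psi g\le\mathbb E_\psi p=1$. Thus $d_k(\mu)\ge\beta\varepsilon/M$. ∎

It therefore suffices to prove Theorems 1–3 for $\beta_k(n)$.

We identify tensors with multilinear forms. For a tensor $P$, let $\|P\|$ be the Euclidean norm of its entries and $\|P\|_{\ell_1}$ the sum of their absolute values. A *slice* is obtained by fixing one index.

**Lemma 5.** Let $k$ be odd and let $p$ be a $k$-density. There are a $k$-linear form $P$ on $(\mathbb R^n)^k$ and a multilinear polynomial $Q$ in the same $k$ blocks of $n$ variables with the following properties.

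1. $|P|\le Q$ on $[-1,1]^{kn}$.
2. $Q$ has constant term $1$, degree at most $k-1$, and $\|Q\|_2\le e^k$. Each of its monomials has even degree in every block.
3. $\|P\|\le e^k$ and $\sum_{|S|=k}|\hat p(S)|\le e^k\|P\|_{\ell_1}$.
4. A slice of $P$ with fixed index $a$ has squared norm at most $\sum_{S\ni a}\hat p(S)^2$.

*Proof.* Under a random colouring $\chi:[n]\to[k]$, a given $k$-set receives all $k$ colours with probability $k!/k^k\ge e^{-k}$. Fix a colouring for which such sets carry at least an $e^{-k}$ fraction of $\sum_{|S|=k}|\hat p(S)|$. Regard variable $a$ as coordinate $a$ of block $\chi(a)$.

Let $P$ consist of the monomials of $p$ that are odd in every block, and $Q$ of those that are even in every block. Since $\deg p\le k$, the polynomial $P$ is linear in each block. Since $k$ is odd, $\deg Q\le k-1$. For independent uniform signs $\sigma_1,\dots,\sigma_k$,
$$Q(x)\pm P(x)=\mathbb E_\sigma\big[(1\pm\sigma_1\cdots\sigma_k)\,p(\sigma_1x_1,\dots,\sigma_kx_k)\big]\ge0.$$
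The remaining claims hold because the coefficients of $P$ and $Q$ are coefficients of $p$. ∎

## 3. The upper bound for every odd k

Let $p$ be a $k$-density. By Cauchy–Schwarz, the levels below $k$ contribute at most $Cn^{(k-1)/2}$ to $\sum_S|\hat p(S)|$.

Call a variable $a$ *heavy* if $\sum_{S\ni a}\hat p(S)^2>n^{-1/2}$. There are at most $ke^{2k}\sqrt n$ heavy variables. By Cauchy–Schwarz again, the sets containing one contribute at most $Cn^{k/2-1/4}$.

Averaging $p$ over the heavy variables gives another $k$-density. Apply Lemma 5 to it, and fix the resulting $P,Q$ for the rest of this section. Every slice of $P$ has norm at most $n^{-1/4}$. Since $\|P\|_{\ell_1}\le n^{k/2}\|P\|$, Theorem 1 will follow from
$$\|P\|\le Cn^{-68^{-k}}.\tag{4}$$

### 3.1 Regular tensors

For $A\subseteq[k]$ let $H_A=(\mathbb R^n)^{\otimes A}$. Given $u\in H_A$ and $B\subseteq A$, view $u$ as a matrix with rows indexed by $[n]^B$ and columns indexed by $[n]^{A\setminus B}$. Write $\|u\|_B$ for its operator norm and $\|u\|_{B,*}$ for its nuclear norm, the sum of its singular values. Both are unchanged if $B$ is replaced by $A\setminus B$. Note that $\|u\|_\emptyset=\|u\|$.

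**Definition.** Let $\lambda\ge1$. A tensor $u\in H_A$ is *$\lambda$-regular with root $i\in A$* if
$$\|u\|_B\le\lambda^{-2|B|}\quad\text{for every }B\subseteq A\setminus\{i\}.$$
In particular, $\|u\|\le1$. We say that $u$ is *$\lambda$-regular* if this holds for some root.

**Lemma 6.** Let $u\in H_A$ be $\lambda$-regular with root $i$, and let $j=|A|$. Choose the blocks $y=(x_h)_{h\in A\setminus\{i\}}$ independently and uniformly from $\{-1,1\}^n$. Set $x_i=\lambda^jU(y)$, where $U(y)=u(y,\cdot)\in\mathbb R^n$. Then
$$\mathbb E\bigotimes_{h\in A}x_h=\lambda^ju,\qquad\sum_{|S|\le k}\lambda^{-2|S|}(\mathbb Ex^S)^2\le C.$$
Here $S$ ranges over sets of coordinates in the blocks of $A$.

*Proof.* The first identity follows from orthonormality of monomials.

For a function $F(y)$ with values in a Euclidean space, put
$$\|F\|_{(\lambda)}^2=\sum_S\lambda^{-2|S|}\|\hat F(S)\|^2.$$
We claim that whenever $\deg F\le k^2$,
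$$\|\lambda^{j-1}U\otimes F\|_{(\lambda)}\le C\|F\|_{(\lambda)}.\tag{5}$$
It suffices to treat $F$ homogeneous of degree $s$.

Write $U\otimes F=\sum_{B\subseteq A\setminus\{i\}}G_B$. Here $G_B$ collects the products in which the monomial of $U$ shares its variable with the monomial of $F$ in exactly the blocks of $B$.

Fix $B$, and let $B'=A\setminus(B\cup\{i\})$. Identify tuples $b\in[n]^B$ and $b'\in[n]^{B'}$ with the corresponding sets of coordinates. Then $U(y)=\sum_{b,b'}y^by^{b'}u_{b,b'}$ with $u_{b,b'}\in\mathbb R^n$, and
$$G_B=\sum_{|R|=s-|B|}\ \sum_{b':\,b'\cap R=\emptyset}y^{R\cup b'}g(R,b'),\qquad g(R,b')=\sum_{b:\,b\cap R=\emptyset}u_{b,b'}\otimes\hat F(R\cup b).$$
For each $R$, the definition of the operator norm gives
$$\sum_{b'}\|g(R,b')\|^2\le\|u\|_B^2\sum_{b:\,b\cap R=\emptyset}\|\hat F(R\cup b)\|^2.$$
A given set can be written as a disjoint union $R\cup b$, or $R\cup b'$, in at most $2^{s+k}$ ways. Hence $\|G_B\|_2\le C\|u\|_B\|F\|_2$.

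The function $G_B$ is homogeneous of degree $s+j-1-2|B|$. Therefore
$$\|\lambda^{j-1}G_B\|_{(\lambda)}\le C\lambda^{2|B|}\|u\|_B\|F\|_{(\lambda)}\le C\|F\|_{(\lambda)}.$$
Summing over $B$ proves (5).

In the sum in the lemma, the sets $S$ with exactly $r$ coordinates in the root block contribute at most $\|(\lambda^{j-1}U)^{\otimes r}\|_{(\lambda)}^2$. For $r\le k$ this is at most $C$, by $r$ applications of (5). ∎

Put $\Lambda=n^{1/(16k)}$.

**Lemma 7.** Let $1\le\lambda\le\Lambda$ and let $\mathcal I$ be a partition of $[k]$. If $u_A\in H_A$ is $\lambda$-regular for each $A\in\mathcal I$, then
$$\Big|\Big\langle P,\bigotimes_{A\in\mathcal I}u_A\Big\rangle\Big|\le C/\lambda.$$

*Proof.* In each $u_A$, consider the slices obtained by fixing the root index, and set to zero those of norm greater than $n^{-1/8}$. This preserves regularity. At most $n^{1/4}$ slices of $u_A$ are removed, and the corresponding slices of $P$ have total Euclidean norm at most $n^{1/8}n^{-1/4}$. So the inner product changes by at most $kn^{-1/8}\le k/\lambda$. We may thus assume that all root slices have norm at most $n^{-1/8}$.

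Generate $x=(x_1,\dots,x_k)$ by applying Lemma 6 independently to each part. Each root coordinate is a polynomial of degree less than $k$ in uniform signs, with $L_2$ norm at most $\lambda^kn^{-1/8}\le n^{-1/16}$. By (2) with $q=16(k+1)$, Markov's inequality and a union bound,
$$\Pr\big[x\notin[-1,1]^{kn}\big]\le Cn^{-k}.$$

By Hölder's inequality and (2), each $x^S$ with $|S|\le k$ has $L_2$ norm at most $C$. So $P(x)$ and $Q(x)$ have $L_2$ norm at most $Cn^{k/2}$. Using $|P|\le Q$ on $[-1,1]^{kn}$, and Cauchy–Schwarz outside it, we get
$$|\mathbb EP(x)|\le\mathbb EQ(x)+C.$$

The left side equals $\lambda^k|\langle P,\bigotimes_A u_A\rangle|$. Since $\deg Q\le k-1$,
$$\mathbb EQ(x)\le\|Q\|_2\,\lambda^{k-1}\Big(\sum_{|S|\le k}\lambda^{-2|S|}(\mathbb Ex^S)^2\Big)^{1/2}\le C\lambda^{k-1}.$$
The last step uses Lemma 6 and the fact that $\mathbb Ex^S$ factors over the parts of $\mathcal I$. Dividing by $\lambda^k$ finishes the proof. ∎

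### 3.2 A decomposition lemma

**Lemma 8.** Let $j=|A|\ge2$, let $\lambda\ge1$, and let $u\in H_A$ satisfy $\|u\|\le1$. Then
$$u=\sum_{i=1}^j2^{i-1}r_i+\sum_{\substack{B\subseteq A\\1\le|B|\le j/2}}w_B,$$
where each $r_i$ is $\lambda$-regular and $\|w_B\|_{B,*}\le C\lambda^{16|B|^2}$.

*Proof.* Relabel $A$ as $[j]$. A *local projection with support $B$* is an operator $X=\alpha\alpha^{\mathsf T}\otimes I_{A\setminus B}$, where $\alpha\in H_B$ is a unit vector and $1\le|B|\le j/2$. It satisfies $\|Xz\|_{B,*}\le\|z\|$ for every $z$, and $I-X$ is a contraction.

**Step 1: one root.** Fix $i\in A$ and $z\in H_A$ with $\|z\|\le1$. Starting from $z$, repeat the following as long as possible. Choose a nonempty $B\subseteq A\setminus\{i\}$ for which the current tensor has $\|\cdot\|_B>\lambda^{-2|B|}$, and remove a top singular component across this cut. This amounts to applying $I-X$, where $X$ is a local projection supported on the smaller of $B$ and $A\setminus B$. In case of a tie, use $B$.

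Such a step decreases the squared norm by more than $\lambda^{-4|B|}$. Hence there are at most $\lambda^{4j}$ steps in total. Moreover, for each $B\not\ni i$, at most $\lambda^{4|B|}$ of the projections have support $B$.

Let $W$ be the ordered product of the factors $I-X$, so that $Wz$ is $\lambda$-regular with root $i$. Let $W'$ be the same product with the factors whose support contains $i$ deleted. Then
$$z=Wz+(I-W')z+(W'-W)z.\tag{6}$$
By the telescoping identity
$$I-(I-X_m)\cdots(I-X_1)=\sum_{t=1}^mX_t(I-X_{t-1})\cdots(I-X_1),$$
the middle term of (6) is a sum of tensors $w_B$ with $1\le |B|\le j/2$ and $\|w_B\|_{B,*}\le\lambda^{4|B|}$.

**Step 2: all roots.** Put $z_0=u$. For $i=1,\dots,j$, apply Step 1 to $z_{i-1}$ with root $i$, obtaining $W_i,W_i'$. Set $z_i=\frac12(W_i'-W_i)z_{i-1}$, which has norm at most $1$. Iterating (6) gives
$$u=\sum_{i=1}^j2^{i-1}\big(W_iz_{i-1}+(I-W_i')z_{i-1}\big)+Zu,$$
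where
$$Z=(W_j'-W_j)\cdots(W_1'-W_1).$$
Take $r_i=W_iz_{i-1}$. It remains to decompose $Zu$.

**Step 3: cancellation.** List all projections in the product $W_j\cdots W_1$ from left to right, now calling them $X_1,\dots,X_M$. We have $M\le j\lambda^{4j}$. The operator $Z$ is a signed sum of $2^j$ ordered products
$$V=\prod_{t\in J}(I-X_t)=\sum_{\tau\subseteq J}(-1)^{|\tau|}\prod_{t\in\tau}X_t,\qquad J\subseteq[M].$$
Call $\tau$ *short* if the union of the supports of its projections has size less than $j/4$, and *long* otherwise.

In the formal expansion of $W_i'-W_i$, every surviving term contains a projection whose support contains $i$. So in every surviving term of $Z$, the supports cover $A$. The short terms therefore cancel, and we may replace each $V$ by the sum of its long terms.

**Step 4: grouping the long terms.** Fix $V$, and read a long $\tau$ from left to right. Record the indices $t_1<\dots<t_h$ at which the union of the supports grows, stopping as soon as it has size at least $j/4$. Let $E_s$ be the union after index $t_s$, and put $E=E_h$. Since supports have size at most $j/2$,
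$$h\le\lceil j/4\rceil,\qquad j/4\le|E|<3j/4.$$

The terms of $V$ with a given record sum to $\pm GV_h$, where
$$G=X_{t_1}V_1X_{t_2}V_2\cdots V_{h-1}X_{t_h}.$$
For $s<h$, the operator $V_s$ is the product of $I-X_t$ over those $t\in J$ with $t_s<t<t_{s+1}$ whose support lies in $E_s$. The operator $V_h$ is the product of $I-X_t$ over all $t\in J$ with $t>t_h$. Each $V_s$ is a contraction.

The operator $G$ acts only on the tensor factors in $E$. We claim that, as an operator on $H_E$, it has Hilbert–Schmidt norm at most $1$. Build it from left to right. The claim holds for $X_{t_1}$ on $H_{E_1}$, and multiplication by $V_s$ does not increase the Hilbert–Schmidt norm on $H_{E_s}$.

Now suppose that $G'$ has Hilbert–Schmidt norm at most $1$ on $H_{E_s}$, and that $X=\alpha\alpha^{\mathsf T}\otimes I$ has support $B$. Let $\rho$ and $\rho'$ be the partial traces of $G'^{\mathsf T}G'$ and $\alpha\alpha^{\mathsf T}$ down to $H_{E_s\cap B}$. They are positive semidefinite with trace at most $1$. On $H_{E_s\cup B}$ we therefore have
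$$\|G'X\|_{\rm HS}^2=\operatorname{tr}(G'^{\mathsf T}G'X)=\operatorname{tr}(\rho\rho')\le1.$$
This proves the claim.

The nuclear norm of a matrix product is at most the product of the Hilbert–Schmidt norms. Hence $\|GV_hu\|_{E,*}\le1$. Assign this term to the smaller side $B$ of the cut $(E,A\setminus E)$, so that $|B|\ge\lceil j/4\rceil$. The total number of terms is at most
$$2^j(M+1)^{\lceil j/4\rceil}\le C\lambda^{4j\lceil j/4\rceil}\le C\lambda^{16|B|^2}.$$
The triangle inequality completes the proof. ∎

### 3.3 Proof of Theorem 1

For a partition $\mathcal I$ of $[k]$, define
$$\nu(\mathcal I)=\max\Big\{\Big|\Big\langle P,\bigotimes_{A\in\mathcal I}u_A\Big\rangle\Big|:\ \|u_A\|\le1\text{ for all }A\in\mathcal I\Big\}.$$
We claim that for $1\le\lambda\le\Lambda$,
$$\nu(\mathcal I)\le\frac C\lambda+C\sum_{\mathcal I'}\lambda^{16b^2}\nu(\mathcal I').\tag{7}$$
Here $\mathcal I'$ ranges over the partitions obtained by splitting one part of $\mathcal I$ in two, and $b$ is the size of the smaller new part.

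To see this, apply Lemma 8 to the factors $u_A$ one at a time. Singleton factors are already regular. A term containing some $w_B$ is at most $C\|w_B\|_{B,*}\,\nu(\mathcal I')$, by the singular value decomposition of $w_B$. In the other terms, continue with the next factor. What remains is a bounded number of products of regular tensors, with bounded coefficients. Lemma 7 applies to each of them, which proves (7).

Put $f(j)=68^{j-1}/j^2\ge1$. For $1\le b\le j/2$,
$$17b^2f(b)f(j-b)=\frac{17\cdot68^{j-2}}{(j-b)^2}\le f(j).$$
Thus $\Phi(\mathcal I)=\prod_{A\in\mathcal I}f(|A|)$ satisfies $\Phi(\mathcal I)\ge17b^2\Phi(\mathcal I')$ for each term of (7).

We show that $\nu(\mathcal I)\le C\Lambda^{-1/\Phi(\mathcal I)}$, by downward induction on the number of parts. Take $\lambda=\Lambda^{1/\Phi(\mathcal I)}$ in (7). For the partition into singletons the sum is empty. Otherwise, the induction hypothesis gives $\nu(\mathcal I')\le C\lambda^{-17b^2}$. In both cases $\nu(\mathcal I)\le C/\lambda$, as required.

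For the partition with one part, this says
$$\|P\|\le C\Lambda^{-1/f(k)}=Cn^{-(k/16)\,68^{1-k}}\le Cn^{-68^{-k}}.$$
This is (4), and Theorem 1 follows. ∎

## 4. The upper bound for k = 3

Let $p$ be a $3$-density. Levels $1$ and $2$ contribute $O(n)$ to $\sum_S|\hat p(S)|$. Apply Lemma 5 directly to $p$. We must show that $\|P\|_{\ell_1}\le Cn(\log n)^{3/2}$.

**Step 1: a positive semidefinite majorant.** Write $Q(v)=1+v^{\mathsf T}Mv$ for $v\in\mathbb R^{3n}$. The matrix $M$ is symmetric and block diagonal, with zero diagonal. Write $M=M_+-M_-$ for its positive and negative spectral parts, and let $\Pi_-$ project onto its negative eigenspace.

Define $\Gamma_{aa}=1$ and $\Gamma_{ab}=\sin((\Pi_-)_{ab}/3)$ for $a\ne b$. The operator norm is submultiplicative under entrywise products. So the entrywise sine of $\Pi_-/3$ has operator norm at most $\sinh(1/3)<1/2$. The matrix $\Gamma$ is obtained from it by adding at least $2/3$ to each diagonal entry. Hence $\Gamma\succeq0$.

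Let $v$ be the vector of signs of a centred Gaussian with covariance $\Gamma$. For $a\ne b$,
$$\mathbb Ev_av_b=\tfrac2\pi\arcsin\Gamma_{ab}=\tfrac2{3\pi}(\Pi_-)_{ab}.$$
Thus $0\le\mathbb EQ(v)=1-\frac2{3\pi}\operatorname{tr}M_-$. Since $\operatorname{tr}M=0$, we get $\operatorname{tr}M_+=\operatorname{tr}M_-<5$.

Applying $|P|\le Q$ at $v/\kappa$ gives
$$|P(v)|\le\kappa^3+\kappa\,v^{\mathsf T}M_+v\qquad\text{whenever }\|v\|_\infty\le\kappa.\tag{8}$$

**Step 2: spectral levels.** Let $T$ be the tensor with entries $\pm n^{-3/2}$ whose signs agree with those of $P$. Then $\|P\|_{\ell_1}=n^{3/2}\langle P,T\rangle$. For each mode $i\in\{1,2,3\}$, let $G_i$ be the $n\times n$ Gram matrix of the slices of $T$ in that mode. Its diagonal entries are $1/n$, so its eigenvalues lie in $[0,1]$.

Put
$$K=100\ln n,\qquad L=\lceil\log_2n\rceil+1,\qquad \gamma_m=2^mK^2/n\quad(0\le m<L).$$
An eigenvalue has *level* $0$ if it is at most $\gamma_0$, and level $m\ge1$ if it lies in $(\gamma_{m-1},\gamma_m]$.

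Decompose $T$ using the spectral projections onto the levels in all three modes. In each term, order the modes by level, breaking ties by index. Group the terms according to this ordering and the middle level $m$.

There are six orderings. By symmetry, consider the one in which modes $1,2,3$ are in decreasing order. Its $m$th group is
$$T_m=(\Pi_m\otimes\Pi_m'\otimes\Pi_m'')T.$$
Here $\Pi_m,\Pi_m',\Pi_m''$ are spectral projections of $G_1,G_2,G_3$ involving only levels $\ge m$, $=m$ and $\le m$, respectively. It suffices to prove
$$\sum_m|\langle P,T_m\rangle|\le CK\sqrt{L/n}.\tag{9}$$

**Step 3: test vectors.** Let $g,g'$ be independent uniform sign vectors. Define $v_m=(x_m,y_m,z_m)$ by
$$x_m=\Pi_mg/\sqrt L,\qquad y_m=\Pi_m'g',\qquad z_m=T_m(g,g',\cdot)/\sqrt{\gamma_m},$$
except that $x_0=g/\sqrt L$ and $y_0=g'$. In all cases,
$$\langle P,T_m\rangle=\sqrt{L\gamma_m}\ \mathbb EP(v_m),\qquad \mathbb Ez_mz_m^{\mathsf T}\preceq\Pi_m''G_3/\gamma_m.\tag{10}$$
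We also have
$$\sum_m\mathbb Ex_mx_m^{\mathsf T}\preceq I,\qquad\sum_m\mathbb Ey_my_m^{\mathsf T}\preceq2I,\qquad\sum_m\mathbb Ez_mz_m^{\mathsf T}\preceq2I.$$
The second bound uses orthogonality of the $\Pi_m'$. The third is a geometric series on each eigenspace of $G_3$. Since $M_+$ is block diagonal, the numbers $q_m=\mathbb Ev_m^{\mathsf T}M_+v_m$ satisfy $\sum_mq_m\le10$.

Put $\kappa_m=2^{-m/2}$. For $m\ge1$ we have $\Pi_m\preceq2G_1/\gamma_m$ and $\Pi_m'\preceq2G_2/\gamma_m$. Together with (10), this shows that every coordinate of $v_m$ has $L_2$ norm at most $\sqrt2\kappa_m/K$. The same holds for $z_0$. The coordinates of $x_0,y_0$ are bounded by $\kappa_0=1$.

All coordinates are polynomials of degree at most $2$. By (2) with $q=K/(e\sqrt2)$, Markov's inequality and a union bound,
$$\Pr[\|v_m\|_\infty>\kappa_m]\le3ne^{-q}\le3n^{-25}.$$
As in Lemma 7, $P(v_m)$ has $L_2$ norm at most $Cn^{3/2}$. So this event contributes at most $Cn^{-11}$ to $\mathbb E|P(v_m)|$. By (8) and (10),
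$$|\langle P,T_m\rangle|\le\sqrt{L\gamma_m}\,\big(\kappa_m^3+\kappa_mq_m+Cn^{-11}\big)\le K\sqrt{L/n}\,\big(2^{-m}+q_m+Cn^{-10}\big).$$
Summing over $m$ proves (9), and with it the upper bound in Theorem 3. ∎

## 5. Lower bounds

We construct pairs $(T,Q)$ of functions on the cube such that $T$ is homogeneous of degree $k$, $\deg Q\le k-1$, and $|T|\le Q$. Then $(Q+T)/\mathbb EQ$ is a $k$-density, so
$$\beta_k(n)\ge\frac{\sum_S|\hat T(S)|}{\mathbb EQ}.\tag{11}$$

The *normalized sum* of $s$ variables is their sum divided by $\sqrt s$. Given a block of $s$ variables and a divisor $r$ of $s$, split the block into $r$ equal groups. The *$r$-compression* of the block is the vector $U\in\mathbb R^r$ of normalized group sums. It satisfies
$$\|U\|^2\le s,\qquad\mathbb E\|U\|^2=r,\qquad\operatorname{Var}\|U\|^2\le2r.$$

### 5.1 The lower bound in Theorem 3

Let $L$ be the largest power of two with $L^{L+1}\le n/3$. Then $L=\Theta(\log n/\log\log n)$, and we may assume $L\ge4$. Choose a multiple $N$ of $L^{L+1}$ in $[n/6,n/3]$.

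Take disjoint blocks $x$ and $z$ of size $N$, and $y_1,\dots,y_L$ of size $N/L$. Let $\ell$ be the normalized sum of $x$. For $1\le m\le L$, put $r_m=L^m$. Let $Y_m$ and $Z_m$ be the $r_m$-compressions of $y_m$ and $z$. Let $H_m$ be an orthogonal $r_m\times r_m$ Hadamard matrix, with entries $\pm r_m^{-1/2}$. Define
$$T=\ell\sum_{m=1}^L\frac{Y_m^{\mathsf T}H_mZ_m}{\sqrt{Nr_m}}.$$
This cubic has $N^3$ coefficients, each of absolute value $\sqrt L/N^2$. So $\sum_S|\hat T(S)|=N\sqrt L$.

Set
$$\xi_m=\frac{\|Y_m\|^2}{Lr_m},\quad\zeta_m=\frac{\|Z_m\|^2}{Lr_m},\quad\tau=\Big(\sum_m(\xi_m+\zeta_m)\Big)^{1/2},\quad\rho_m=\frac1L\sqrt{\frac N{r_m}}.$$
Then $\xi_m\le\rho_m^2$, $\zeta_m\le L\rho_m^2$ and $\mathbb E\tau^2=2$. Consequently,
$$\frac{|Y_m^{\mathsf T}H_mZ_m|}{\sqrt{Nr_m}}\le\frac{\sqrt{\xi_m\zeta_m}}{\rho_m}\le\min\Big\{\frac{\tau^2}{\rho_m},\ \tau,\ \sqrt L\,\rho_m\Big\}.$$

The sequence $\rho_m$ decreases by a factor $\sqrt L\ge2$ at each step. We sum the last bound in three ranges.

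- The indices with $\rho_m\ge\tau$ contribute at most $2\tau$.
- The first index with $\rho_m<\tau$ contributes at most $\tau$.
- Each later index contributes at most $\sqrt L\rho_m=\rho_{m-1}<\tau$, and these bounds sum to at most $2\tau$.

Hence
$$|T|\le5|\ell|\tau\le Q:=\tfrac52(\ell^2+\tau^2).$$
The function $Q$ has degree $2$ and mean $15/2$. By (11), $\beta_3(n)\ge cn\sqrt L$. This completes the proof of Theorem 3. ∎

### 5.2 A gadget

**Lemma 9.** Let $j\in\{4,5\}$ and let $r$ divide $N$. On $jN$ variables there are polynomials $F$ and $D$ with the following properties.

- $F$ is homogeneous of degree $j$, with $\mathbb EF^2=1$ and $\sum_S|\hat F(S)|=N^{j/2}$.
- $\deg D\le2$ and $\mathbb ED^2\le2j$.
- If $j=4$, then $|F|\le C\max\{\sqrt r,\ D^2/\sqrt r\}$.
- If $j=5$, then $|F|\le C\max\{\sqrt r,\ D^2\sqrt N/r\}$.

*Proof.* There is a $j$-linear form $\sigma$ on $\mathbb R^r$ with coefficients $\pm1$ such that
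$$|\sigma(v_1,\dots,v_j)|\le C\sqrt r\prod_i\|v_i\|\quad\text{for all }v_1,\dots,v_j.$$
Indeed, choose the signs at random. For fixed unit vectors, Hoeffding's inequality gives $\Pr[|\sigma(v_1,\dots,v_j)|>s]\le2e^{-s^2/2}$. The unit sphere has a $1/(2j)$-net of size at most $(1+4j)^r$. The maximum over tuples of unit vectors is at most twice the maximum over tuples from the net. A union bound gives the required $\sigma$.

Let $U_1,\dots,U_j$ be the $r$-compressions of $j$ disjoint blocks of size $N$. Put
$$F=r^{-j/2}\sigma(U_1,\dots,U_j),\qquad V=\sum_i\|U_i\|^2,\qquad D=\frac{V-jr}{\sqrt r}.$$
The form $F$ has $N^j$ coefficients, each of absolute value $N^{-j/2}$. The first two properties follow.

For the last two, note that $|F|\le Cr^{(1-j)/2}V^{j/2}$. If $V\le2jr$, this is at most $C\sqrt r$. Otherwise $V\le2\sqrt rD$, so $V^2\le4rD^2$. This gives the bound for $j=4$. For $j=5$, also use $\sqrt V\le\sqrt{5N}$. ∎

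### 5.3 Proof of Theorem 2

**The case $k=5$.** Take $j=5$ and $N=r^3$ in Lemma 9. Then
$$|F|\le Q:=CN^{1/6}(1+D^2),\qquad\deg Q\le4,\qquad\mathbb EQ\le CN^{1/6}.$$
With $T=F$, the ratio in (11) is at least $cN^{5/2-1/6}$.

**The case $k=4m+1$ with $m\ge2$ even.** We multiply quartic gadgets at geometrically spaced logarithmic scales. For an integer $t\ge2$, put
$$N=t^{2\cdot5^m},\qquad a_i=5^{i-1},\qquad r_i=t^{8a_i}\quad(1\le i\le m).$$
Each $r_i$ divides $N$. On disjoint sets of variables, take the pairs $(F_i,D_i)$ of Lemma 9 with $j=4$ and $r=r_i$. Let $\ell$ be the normalized sum of $N$ further variables. Define
$$T=\ell\prod_{i=1}^mF_i,\qquad Q_0=1+\ell^{4m}+\sum_{i=1}^m\big(F_i^m+D_i^{2m}\big).$$
Then $T$ is homogeneous of degree $k$, and $\sum_S|\hat T(S)|=N^{k/2}$. Every summand of $Q_0$ is nonnegative, because $m$ is even. Also $\deg Q_0\le4m=k-1$, and $\mathbb EQ_0\le C$ by (2).

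We claim that $|T|\le CtQ_0$. Fix a point of the cube, and define $s\ge0$ by $Q_0=t^{4ms}$. Then
$$|\ell|\le t^{\min(s,\,5^m)},\qquad|F_i|\le t^{4s},\qquad D_i^2\le t^{4s}.$$
Combining the last two bounds with Lemma 9 gives
$$|F_i|\le Ct^{4s-h_i},\qquad h_i=\max\big\{0,\ \min\{4(s-a_i),\,4a_i\}\big\}.$$
The number $h_i$ is at least the length of $[0,s]\cap[a_i,5a_i]$. The intervals $[a_i,5a_i]$ tile $[1,5^m]$. Therefore $\sum_ih_i\ge\min(s,5^m)-1$, and
$$|T|\le Ct^{\min(s,5^m)+4ms-\sum_ih_i}\le Ct^{4ms+1}=CtQ_0.$$
With $Q=CtQ_0$, the ratio in (11) is at least
$$cN^{k/2}/t=cN^{k/2-5^{-m}/2}.$$

**All odd $k\ge5$.** Given a pair $(T,Q)$ for degree $k$, let $\ell',\ell''$ be the normalized sums of two fresh blocks of size $N$. Then
$$\big(T\ell'\ell'',\ \ \tfrac12Q(\ell'^2+\ell''^2)\big)$$
is a pair for degree $k+2$. Its ratio in (11) is larger by a factor of exactly $N$.

Starting from degree $5$ gives the exponent $k/2-1/6$ for every odd $k\ge5$. For $k\ge9$, starting from degree $4m+1$ with $m=2\lfloor(k-1)/8\rfloor$ gives the exponent $k/2-\frac12\cdot25^{-\lfloor(k-1)/8\rfloor}$.

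These constructions use $kN$ variables. Consecutive admissible values of $N$ differ by a factor bounded in terms of $k$, and $\beta_k(n)$ is nondecreasing. Hence $\beta_k(n)\ge cn^{k/2-\eta_k}$ for all large $n$. Proposition 4 completes the proof. ∎

## References

- [AAKMRX] N. Alon, A. Andoni, T. Kaufman, K. Matulef, R. Rubinfeld, N. Xie. Testing $k$-wise and almost $k$-wise independence. STOC 2007.
- [AGM] N. Alon, O. Goldreich, Y. Mansour. Almost $k$-wise independence versus $k$-wise independence. *Information Processing Letters* 88, 2003.
- [AH] P. Austrin, J. Håstad. Randomly supported independence and resistance. *SIAM Journal on Computing* 40, 2011.
- [DILV] H. Derksen, P. Ivanov, C. H. Lee, E. Viola. Pseudorandomness, symmetry, smoothing: I. CCC 2024. arXiv:2405.13143.
- [DS] A. De, R. Servedio. Efficient deterministic approximate counting for low-degree polynomial threshold functions. STOC 2014.
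- [K] J.-L. Krivine. Constantes de Grothendieck et fonctions de type positif sur les sphères. *Advances in Mathematics* 31, 1979.
- [L] R. Latała. Estimates of moments and tails of Gaussian chaoses. *Annals of Probability* 34, 2006.
- [O] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- [OZ] R. O'Donnell, Y. Zhao. On closeness to $k$-wise uniformity. RANDOM 2018. arXiv:1806.03569.
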